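\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Singular solutions by a one variable transform]
{Singular solutions to subcritical special Lagrangian equations by a
Legendre transform in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Yuan that the three
dimensional special Lagrangian equation has, for every subcritical phase and
every $m\geq2$, a viscosity solution of class exactly $C^{1,1/(2m-1)}$. The
solution is the Legendre transform, in a single variable, of the solution to
an explicit Cauchy problem. Smooth solutions violating the Hessian estimate
come out at the same time.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short construction of singular solutions to the three
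dimensional special Lagrangian equation
\begin{equation}
F(D^{2}u):=\sum_{i=1}^{3}\arctan\lambda_{i}(D^{2}u)=\Theta \label{sLag}
\end{equation}
for each subcritical phase $|\Theta|<\pi/2$, the $\lambda_{i}$ denoting
eigenvalues. By Harvey and Lawson \cite[Section III.2]{HL}, the gradient graph
of a smooth solution is a minimal submanifold of
$\mathbb{R}^{3}\times\mathbb{R}^{3}$. In particular $U=Du$ then satisfies the
minimal surface system
\begin{equation}
\sum_{i,j=1}^{3}\partial_{i}\left(\sqrt{\det g}\,g^{ij}\partial_{j}U\right)=0,
\qquad g=I+(DU)^{T}DU. \label{MSS}
\end{equation}
The three theorems below are due to Wang and Yuan \cite{WY}. Our contribution
is a new proof of the first, which is the main one.

\begin{theorem}\label{T1}
Let $|\Theta|<\pi/2$ and let $m\geq2$ be an integer. Then (\ref{sLag}) has a
viscosity solution
$u^{m}\in C^{1,1/(2m-1)}(B_{1})\cap C^{\infty}(B_{1}\setminus\{0\})$ in the
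unit ball $B_{1}\subset\mathbb{R}^{3}$ which is not $C^{1,\delta}$ near the
origin for any $\delta>1/(2m-1)$.
\end{theorem}

We obtain $u^{m}$ as a limit of smooth solutions, so the second theorem needs
no further construction.

\begin{theorem}\label{T2}
Let $|\Theta|<\pi/2$. Then (\ref{sLag}) has smooth solutions $u^{\varepsilon}$
in $B_{1}$ for which $\Vert Du^{\varepsilon}\Vert_{L^{\infty}(B_{1})}$ stays
bounded while $|D^{2}u^{\varepsilon}(0)|\rightarrow\infty$ as
$\varepsilon\rightarrow0$.
\end{theorem}

For completeness we also treat the minimal surface system. Here we apply our
transform to different Cauchy data, which are essentially those of \cite{WY}.

\begin{theorem}\label{T3}
For each integer $m\geq2$, system (\ref{MSS}) has a weak solution
$U^{m}:B_{1}\rightarrow\mathbb{R}^{3}$ which belongs to $W^{1,p}(B_{1})$,
$p\geq1$, exactly when $p<\frac{2m+1}{2m-2}$. It also has uniformly bounded
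smooth solutions $U^{\varepsilon}:B_{1}\rightarrow\mathbb{R}^{3}$ with
$|DU^{\varepsilon}(0)|\rightarrow\infty$ as $\varepsilon\rightarrow0$.
\end{theorem}

The case $m=2$ of Theorem \ref{T1} was found by Nadirashvili and
Vl\u{a}du\c{t} \cite{NV}. They introduced the general plan: produce an analytic
special Lagrangian graph by Cauchy-Kowalevskaya, then turn it so that it has a
vertical tangent direction at one point. They start from explicit quartic
approximate solutions, and invert the gradient map with the help of the
Eisenbud-Levine degree formula. Wang and Yuan \cite{WY} build approximate
solutions of degree $2m$, expand the smallest eigenvalue of the Hessian to
order $2m-2$, adjust the phase by a rotation in two complex coordinates, and
invert the degenerate gradient map by reducing it to a monotone function of one
variable. A third rotation gives their Theorem \ref{T2}. Mooney and Savin
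\cite{MSa} gave a shorter form of that inversion argument in the course of
constructing Lipschitz solutions which are not $C^{1}$, and Mooney and Shankar
\cite{MSh} extended these examples to all subcritical phases. Recently Fan, Li,
and Wang \cite{FLW} disproved the interior gradient estimate by explicit smooth
solutions. To our knowledge, the proof in \cite{WY} has remained the only one
of Theorem \ref{T1} for all $m$.

Our proof rests on two choices. First, we turn only the third complex
coordinate, by a right angle. For a solution $v$ of phase $\Theta+\pi/2$ which
is convex in $x_{3}$, the new potential is
\[
u(y)=\min_{t}\left[v(y_{1},y_{2},t)-ty_{3}\right].
\]
Its singularities are governed by the single derivative $v_{33}$, in place of
an eigenvalue or the determinant of $D^{2}v$. Second, we pose the Cauchy
problem for $v$ on the plane $\{x_{1}=0\}$, which \emph{contains} the
$x_{3}$-axis, whereas \cite{NV} and \cite{WY} use $\{x_{3}=0\}$. On our plane
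$v_{33}$ and its normal derivative are determined by the data, so we can simply
prescribe the order of vanishing $2m-2$. To keep $v_{33}$ positive off the
plane we need only the sign of one number, $v_{1133}(0)$, and the concavity of
$\arctan$ on $(0,\infty)$ provides it for all $m$ and $\Theta$ at once. Thus
Theorems \ref{T1} and \ref{T2} require no approximate solution, no eigenvalue
expansion, and no auxiliary rotation, and the only function to be inverted is
an increasing function of one variable. Beyond calculus, they use only the
Cauchy-Kowalevskaya theorem.

Some ingredients are borrowed. The cubic term $x_{1}x_{2}x_{3}$ of our $v$ is,
after a rotation of the first two variables, the term
$(x_{1}^{2}-x_{2}^{2})x_{3}$ of \cite{NV} and \cite{WY}. The partial Legendre
transform is classical, and it is used in \cite{MSh} to produce smooth two
dimensional examples. A perturbation by a small multiple of $x_{3}^{2}$ is used
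in \cite{MSa} to verify a viscosity inequality by approximation. We put that
perturbation into the Cauchy data, so that the approximations are exact
solutions.

We do not address the questions of \cite{WY} about exponents other than
$1/(2m-1)$. For exponents above $1/3$, Fan \cite{F} has shown that semiconvex
$W^{2,1}$ viscosity solutions of (\ref{sLag}) are smooth.

Throughout, $x=(x^{\prime},x_{3})$, $D^{\prime}=(\partial_{1},\partial_{2})$,
subscripts on functions denote derivatives, and matrices carry the operator
norm.

\section{Cauchy-Kowalevskaya with phase $\Theta+\frac{\pi}{2}$}

Fix $|\Theta|<\pi/2$ and $m\geq2$, and set
\[
a=\tan\left(\frac{\Theta}{2}+\frac{\pi}{4}\right)>0,\qquad
A=\operatorname{diag}(a,a,0),
\]
so that $F(A)=\Theta+\pi/2$. With a large constant $K$ and a small parameter
$\varepsilon$, we consider
\begin{equation}
\left\{
\begin{array}{l}
F(D^{2}v)=\Theta+\frac{\pi}{2},\\[3pt]
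v(0,x_{2},x_{3})=\frac{a}{2}x_{2}^{2}
+\frac{1}{2}\left(\varepsilon+x_{2}^{2}\right)x_{3}^{2}
+\frac{1}{2m}x_{3}^{2m},\\[3pt]
v_{1}(0,x_{2},x_{3})=Kx_{2}x_{3}.
\end{array}
\right. \label{CK}
\end{equation}

\begin{proposition}\label{P2}
There are $K,r>0$ such that for $0\leq\varepsilon\leq r$, problem (\ref{CK})
has a solution $v=v^{\varepsilon}$ on the cube $Q=[-r,r]^{3}$, jointly analytic
in $(x,\varepsilon)$, with
\begin{equation}
v_{33}\geq\varepsilon+x_{1}^{2}+x_{2}^{2}+(2m-1)x_{3}^{2m-2}
\quad\text{in }Q. \label{key}
\end{equation}
\end{proposition}

\begin{proof}
Step 1. The function $F(M)$ is a continuous branch of
$\arg\det(I+\sqrt{-1}M)$. Hence it is real analytic in the symmetric matrix
$M$, and
\[
F^{\prime}(A)M=\operatorname{tr}\left[(I+A^{2})^{-1}M\right]
=\frac{M_{11}+M_{22}}{1+a^{2}}+M_{33}.
\]
By the implicit function theorem, for $D^{2}v$ near $A$ the equation takes the
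form $v_{11}=G(v_{12},v_{13},v_{22},v_{23},v_{33})$ with $G$ analytic. At
$(x,\varepsilon)=0$, the data make the five arguments of $G$ equal to the
corresponding entries of $A$. The Cauchy-Kowalevskaya theorem
\cite[Chapter 3]{J} states that an analytic equation in this normal form, with
analytic data on $\{x_{1}=0\}$, has a local analytic solution. Counting
$\varepsilon$ as a fourth independent variable, we get for each $K$ a solution
analytic near $(x,\varepsilon)=0$, with $D^{2}v=A$ at that point.

Step 2. We compute $v_{1133}$ at $(x,\varepsilon)=0$. There the data give
\[
v_{123}=K,\qquad v_{133}=v_{223}=v_{233}=v_{333}=0,\qquad
v_{2233}=2,\qquad v_{3333}\in\{0,6\}.
\]
Differentiating the equation once in $x_{3}$ gives $v_{113}=0$. So
$D^{2}v_{3}=KE$, where $E=e_{1}\otimes e_{2}+e_{2}\otimes e_{1}$. The
eigenvalues of $A+sE$ are $a+s$, $a-s$, and $0$, whence
$F^{\prime\prime}(A)(E,E)=2\arctan^{\prime\prime}(a)$. Differentiating the
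equation twice in $x_{3}$ now gives
\[
\frac{v_{1133}+v_{2233}}{1+a^{2}}+v_{3333}
=-2K^{2}\arctan^{\prime\prime}(a)=\frac{4aK^{2}}{(1+a^{2})^{2}}.
\]
As $a>0$, we can fix $K$ so large that $v_{1133}>2$ at $(x,\varepsilon)=0$. We
then fix $r$ so small that $v$ is analytic and $v_{1133}>2$ near
$Q\times[0,r]$.

Step 3. On $\{x_{1}=0\}$ the data give
\[
v_{33}=\varepsilon+x_{2}^{2}+(2m-1)x_{3}^{2m-2},\qquad v_{133}=0.
\]
Since $v_{1133}>2$, Taylor's formula for $v_{33}$ in the variable $x_{1}$
yields (\ref{key}).
\end{proof}

\section{Transform in one variable: proof of Theorem \ref{T1}}

We first record what the partial Legendre transform does to a solution with a
lower bound like (\ref{key}).

\begin{proposition}\label{P3}
Let $|\Theta|<\pi/2$, and let $v$ be a smooth solution of
$F(D^{2}v)=\Theta+\pi/2$ on $Q=[-r,r]^{3}$ with
\[
v_{3}(0)=0,\qquad|D^{2}v|\leq\Lambda,\qquad v_{33}\geq c\,x_{3}^{2m-2}
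\]
for some $c>0$. Set
\begin{equation}
u(y)=\min_{|t|\leq r}\left[v(y^{\prime},t)-ty_{3}\right]. \label{Leg}
\end{equation}
Then there are $\tau,C>0$, depending only on $m,r,c,\Lambda$, with the
following properties.

(a) For $y\in B_{\tau}$, the equation $v_{3}(y^{\prime},t)=y_{3}$ has exactly
one solution $t=T(y)$ in $[-r,r]$. With $X(y)=(y^{\prime},T(y))$, we have
\begin{equation}
Du=\left(D^{\prime}v(X),-T\right),\qquad
[Du]_{C^{1/(2m-1)}(B_{\tau})}\leq C. \label{grad}
\end{equation}

(b) Near each $y\in B_{\tau}$ with $v_{33}(X(y))>0$, the function $u$ is
smooth, solves (\ref{sLag}), and satisfies $u_{33}=-1/v_{33}(X)$.
\end{proposition}

\begin{proof}
(a) Among intervals of a given length, the integral of $s^{2m-2}$ is smallest
on the one centered at $0$. So for $-r\leq\bar{t}<t\leq r$,
\begin{equation}
v_{3}(y^{\prime},t)-v_{3}(y^{\prime},\bar{t})
\geq c\int_{\bar{t}}^{t}s^{2m-2}ds\geq c_{1}(t-\bar{t})^{2m-1}, \label{mono}
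\end{equation}
with $c_{1}=c_{1}(c,m)>0$. Using this at $y^{\prime}=0$, together with
$v_{3}(0)=0$, we get
\[
\pm\left[v_{3}(y^{\prime},\pm r)-y_{3}\right]
\geq c_{1}r^{2m-1}-(1+\Lambda)|y|>0\quad\text{for }y\in B_{\tau},
\]
once $\tau<r$ is small. Thus the strictly increasing function
$v_{3}(y^{\prime},\cdot)-y_{3}$ has exactly one zero $T(y)$, which lies in
$(-r,r)$, and the minimum in (\ref{Leg}) is attained there. For
$y,\bar{y}\in B_{\tau}$, (\ref{mono}) gives
\begin{align*}
c_{1}|T(y)-T(\bar{y})|^{2m-1}
&\leq|v_{3}(y^{\prime},T(y))-v_{3}(y^{\prime},T(\bar{y}))|\\
&\leq|y_{3}-\bar{y}_{3}|+\Lambda|y^{\prime}-\bar{y}^{\prime}|,
\end{align*}
so $T\in C^{1/(2m-1)}(B_{\tau})$. Write $f(y,t)$ for the bracket in
(\ref{Leg}). The difference $u(\bar{y})-u(y)$ lies between the values of
$f(\bar{y},t)-f(y,t)$ at $t=T(\bar{y})$ and at $t=T(y)$. As $T$ is continuous,
$u$ is differentiable with $Du(y)=(D_{y}f)(y,T(y))$, and (\ref{grad}) follows.

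(b) The map $X$ is the inverse of $\Phi(x)=(x^{\prime},v_{3}(x))$, and
$\det D\Phi=v_{33}$. Where $v_{33}(X)>0$, the inverse function theorem shows
that $X$, and hence $u$, is smooth, with $u_{33}=-T_{3}=-1/v_{33}(X)$. By
(\ref{grad}),
\[
\Phi+\sqrt{-1}\,Du(\Phi)=R\left(x+\sqrt{-1}\,Dv\right),\qquad
R=\operatorname{diag}(1,1,-\sqrt{-1}).
\]
We differentiate in $x$ and take determinants:
\begin{equation}
v_{33}\det\left(I+\sqrt{-1}\,D^{2}u(\Phi)\right)
=-\sqrt{-1}\,\det\left(I+\sqrt{-1}\,D^{2}v\right). \label{det}
\end{equation}
Comparing arguments, we find $F(D^{2}u)\equiv\Theta$ modulo $2\pi$. Since
$|F|<3\pi/2$ and $|\Theta|<\pi/2$, this forces $F(D^{2}u)=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Step 1. The solutions of Proposition \ref{P2} satisfy (\ref{key}) and, by
their Cauchy data,
\begin{equation}
v_{3}^{\varepsilon}(0,0,t)=\varepsilon t+t^{2m-1}. \label{axis}
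\end{equation}
So Proposition \ref{P3} applies to them, with constants independent of
$\varepsilon\in[0,r]$. Call the transforms
$\tilde{u}^{\varepsilon}\in C^{1,1/(2m-1)}(B_{\tau})$. By (\ref{key}),
$v_{33}^{\varepsilon}$ vanishes only when $\varepsilon=0$ and $x=0$, and this
point corresponds to $y=0$. Hence $\tilde{u}^{0}$ is smooth in
$B_{\tau}\setminus\{0\}$, and for $\varepsilon>0$ the function
$\tilde{u}^{\varepsilon}$ is a smooth solution of (\ref{sLag}) in all of
$B_{\tau}$.

Step 2. By (\ref{Leg}),
$|\tilde{u}^{\varepsilon}-\tilde{u}^{0}|\leq\max_{Q}|v^{\varepsilon}-v^{0}|
\rightarrow0$. As a uniform limit of smooth solutions, $\tilde{u}^{0}$ is a
viscosity solution. Indeed, if $\varphi\in C^{2}$ and $\tilde{u}^{0}-\varphi$
has a local maximum at $\bar{y}$, then
$\tilde{u}^{\varepsilon}-\varphi-|y-\bar{y}|^{4}$ has local maxima at points
tending to $\bar{y}$, and the monotonicity of $F$ gives
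$F(D^{2}\varphi(\bar{y}))\geq\Theta$ in the limit. Local minima are treated in
the same way.

Step 3. By (\ref{grad}) and (\ref{axis}),
\[
\tilde{u}_{3}^{0}(0,0,s)=-\operatorname{sgn}(s)\,|s|^{1/(2m-1)}.
\]
So $\tilde{u}^{0}$ is not $C^{1,\delta}$ near the origin for any
$\delta>1/(2m-1)$. The function $u^{m}(x)=\tau^{-2}\tilde{u}^{0}(\tau x)$ on
$B_{1}$ has all the required properties.
\end{proof}

\section{Keep $\varepsilon$ positive: proof of Theorem \ref{T2}}

Fix any $m\geq2$. For $0<\varepsilon\leq r$, the functions
$u^{\varepsilon}(x)=\tau^{-2}\tilde{u}^{\varepsilon}(\tau x)$ are smooth
solutions of (\ref{sLag}) in $B_{1}$ by Step 1 above. Their gradients are
uniformly bounded by (\ref{grad}), while Proposition \ref{P3}(b) and
(\ref{axis}) give $u_{33}^{\varepsilon}(0)=-1/\varepsilon$. \qed

\section{Sobolev exponents: proof of Theorem \ref{T3}}

The smooth family is $U^{\varepsilon}=Du^{\varepsilon}$. For the exponent
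$\frac{2m+1}{2m-2}$ we want $v_{33}$ to vanish to order $2m-2$ in every
direction. We get this from the polynomial of \cite[Section 2]{WY}, with a
simpler last term. In this section $\Theta=0$, $A=\operatorname{diag}(1,1,0)$,
and $\approx$ means comparable up to positive constant factors.

Step 1. Near $A$, the equation $F=\pi/2$ is equivalent to $\sigma_{2}=1$, where
$\sigma_{2}(M)=1-\operatorname{Re}\det(I+\sqrt{-1}M)$ is the sum of the
principal $2\times2$ minors. We have
\[
\sigma_{2}(A+D^{2}w)=1+Lw+\sigma_{2}(D^{2}w),\qquad
L=\partial_{11}+\partial_{22}+2\partial_{33}.
\]
Let $P=\frac{1}{2}|x^{\prime}|^{2}+h+q+\nu H$, where $\nu>0$ and
\[
h=x_{3}\operatorname{Re}(x_{1}+\sqrt{-1}\,x_{2})^{m},\quad
q=\frac{m^{2}}{4}|x^{\prime}|^{2m-2}x_{3}^{2},\quad
H=\operatorname{Re}(x_{3}+\sqrt{-2}\,x_{1})^{2m}.
\]
Then $Lh=LH=0$ and
\[
Lq=m^{2}(m-1)^{2}|x^{\prime}|^{2m-4}x_{3}^{2}+m^{2}|x^{\prime}|^{2m-2}
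=-\sigma_{2}(D^{2}h).
\]
The remaining terms of $\sigma_{2}(D^{2}P)-1$ have degree at least
$3m-3\geq2m-1$.

As in Step 1 of Section 2, let $v$ be the analytic solution of
$F(D^{2}v)=\pi/2$ with $D^{2}v(0)=A$ and the Cauchy data of $P$ on
$\{x_{1}=0\}$. Suppose that the lowest nonzero homogeneous part $w$ of $v-P$
had degree $d\leq2m$. The terms of degree $d-2$ in
$\sigma_{2}(D^{2}v)-\sigma_{2}(D^{2}P)=O(|x|^{2m-1})$ would give $Lw=0$. As $w$
has zero Cauchy data, it would vanish, a contradiction. So
$v-P=O(|x|^{2m+1})$, and
\[
v_{33}=\frac{m^{2}}{2}|x^{\prime}|^{2m-2}+\nu H_{33}+O(|x|^{2m-1}).
\]
On the unit sphere, $H_{33}$ is positive near $\pm e_{3}$, and $|x^{\prime}|$
has a positive lower bound elsewhere. Fixing $\nu$ small, we conclude by
homogeneity that $v_{33}\approx|x|^{2m-2}$ on a small cube $Q=[-r,r]^{3}$.

Step 2. Apply Proposition \ref{P3} to $v$ and set $U=Du$. This map is
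continuous in $B_{\tau}$, and is a smooth solution of (\ref{MSS}) away from the
origin. There $\sqrt{\det g}=|\det(I+\sqrt{-1}D^{2}u)|$, so (\ref{det}) gives
\begin{equation}
\frac{1}{v_{33}(X)}=|u_{33}|\leq|DU|\leq\sqrt{\det g}\leq\frac{C}{v_{33}(X)}.
\label{size}
\end{equation}
Substituting $y=\Phi(x)$ and $dy=v_{33}\,dx$, we obtain
\[
\int_{B_{\tau}}|DU|^{p}dy\approx\int_{X(B_{\tau})}|x|^{(2m-2)(1-p)}dx.
\]
Since $X(B_{\tau})=Q\cap\Phi^{-1}(B_{\tau})$ is a bounded neighborhood of the
origin, this is finite exactly when $p<\frac{2m+1}{2m-2}$. In particular
$DU\in L^{1}$. It is the weak derivative of $U$, because $U$ is smooth along
every line missing the origin.

Step 3. It remains to check the weak form of (\ref{MSS}),
\[
\int_{B_{\tau}}\sum_{i,j=1}^{3}\sqrt{\det g}\,g^{ij}
\langle\partial_{i}U,\partial_{j}\varphi\rangle\,dy=0
\quad\text{for }\varphi\in C_{0}^{\infty}(B_{\tau},\mathbb{R}^{3}).
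\]
This holds with $\chi\varphi$ in place of $\varphi$, where the cutoff $\chi$
vanishes near the origin, equals $1$ outside $B_{\eta}$, and has
$|D\chi|\leq C/\eta$. Note that $|g^{-1}D^{2}u|\leq1$ and
$X(B_{\eta})\subset\{|x^{\prime}|<\eta,\ |x_{3}|\leq r\}$. By (\ref{size}), the
two integrals therefore differ by at most
\[
\frac{C}{\eta}\int_{B_{\eta}}\sqrt{\det g}\,dy
\leq\frac{C}{\eta}\,|X(B_{\eta})|\leq C\eta,
\]
which tends to $0$ with $\eta$. Setting $U^{m}(x)=\tau^{-1}U(\tau x)$ completes
the proof. \qed

\end{document}
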